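# Universal limit laws for the friendship paradox in latent space graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The size of the friendship paradox is the average, over the vertices of a graph, of the mean degree of the neighbours minus the degree of the vertex. In geometric models its limit law has been found only for uniform points in fixed dimension. We study it, and every other smooth degree-based index, in arbitrary latent space graphs with comparable expected degrees. The space, its dimension and the kernel may all change with $n$, and our error bounds do not depend on them. We prove that every index with variance at least of order $n$ is asymptotically Gaussian when the expected degree is bounded below and is $o(\sqrt n)$, and that $\sqrt n$ is sharp. At all densities we approximate the index by an explicit quadratic polynomial in Gaussian variables. For non-degenerate kernels with constant expected degree, we express the law of the friendship paradox through the spectrum of the kernel and determine all its possible limits. Applications include random geometric graphs of growing dimension and with non-uniform density.

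**MSC:** 60F05, 60D05, 05C80. **Keywords:** friendship paradox, latent space graph, random geometric graph, degree-based index, Wiener chaos.

## 1. Introduction

Feld [9] observed that people tend to have fewer friends than their friends have. For a graph on $n$ vertices with adjacency matrix $(A_{ij})$ and degrees $d_i$, put $\Delta_i=d_i^{-1}\sum_jA_{ij}d_j-d_i$, with $\Delta_i=0$ at isolated vertices. The size of the effect is

$$\mathcal F_n=\frac1n\sum_i\Delta_i=\frac1n\sum_{i<j}A_{ij}\frac{(d_i-d_j)^2}{d_id_j}. \tag{1.1}$$

The second form follows by collecting the two contributions of each edge. The paradox is used to target immunisation [5] and to detect outbreaks early [4], so one would like to know how $\mathcal F_n$ is distributed in models of real networks.

The available answers are tied to particular models. Hazra, den Hollander and Parvaneh [10] find the law of $\Delta_i$ in locally tree-like graphs. Patularu and van der Hoorn [16] obtain limits of degree-degree statistics from local convergence, and Yuan [20] proves central limit theorems for degree-based indices when the edges are independent. For random geometric graphs, Yuan finds the limit law of $\mathcal F_n$ on a sphere with fixed radius [21] and a law of large numbers for sparse graphs [22].

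The closest work, and our starting point, is Yuan [23]. It determines the limit law of $\mathcal F_n$ at every radius for uniform points on a torus of fixed dimension with the maximum norm. Its proofs use translation invariance, Fourier series and the finite range of the edges, and its constants depend on the dimension. The geometry behind an observed network is rarely known, however. This raises the question of which features of the limit laws are universal, and how the others depend on the geometry.

We address this question for *latent space graphs*. Each vertex receives an independent random position, and two vertices are joined with a probability $W$ that depends on their positions. The class contains hard and soft geometric graphs in any dimension, block models and Erdős–Rényi graphs. Write $p$ for the edge density and $D=(n-1)p$ for the expected degree. Our only structural assumption is that the expected degrees at different positions are within a constant factor of each other.

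There are two main findings. First, below $D\asymp\sqrt n$ no geometry can produce a non-Gaussian limit, provided the variance of $\mathcal F_n$ is at least of order $1/n$. We verify this proviso under general conditions. Second, suppose all positions have the same expected degree and $D\to\infty$. Then, under a mild non-degeneracy condition,

$$\mathcal F_n-\mathbb E\mathcal F_n\ \approx\ p\sum_k\theta_k^2(1-\theta_k)(Z_k^2-1)+(1-p)\sqrt{2/n}\,Z_0 \tag{1.2}$$

in law. Here the $\theta_k$ are the non-trivial eigenvalues of $W/p$, and the $Z_k$ are independent standard normal variables. The first term carries all the geometry. The second is the same in every model. It is negligible in fixed dimension, but it takes over in high dimension.

| model | regime | law of $\mathcal F_n$ | result |
|---|---|---|---|
| any kernel | $1\lesssim D\ll\sqrt n$, variance $\gtrsim1/n$ | Gaussian | Theorems 1, 2 |
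| any kernel | any density, variance $\gg1/n$ | explicit Gaussian quadratic polynomial, under a Lyapunov condition | Theorem 3 |
| constant expected degree | $D\to\infty$ | formula (1.2) | Theorem 4 |
| torus, dimension $m_n$, radius $r_n$ | $D\gtrsim1$ | Gaussian iff $m_n/r_n\to\infty$ | Corollary 2 |
| torus, non-uniform density | $1\ll D\ll n$ | Gaussian; the variance changes order at $nr_n^{m+4}\asymp1$ | Corollary 3 |

*Table 1. Limit laws of the friendship paradox.*

Theorems 1, 3 and 4 hold for general degree-based indices. For subgraph counts in a *fixed* graphon, limits made of a Gaussian and a weighted sum of $\chi^2$ variables were obtained by Bhattacharya, Chatterjee and Janson [2]. Here the statistic is not polynomial and the kernel varies arbitrarily with $n$. A three-point Hoeffding component then survives in the limit, and we must show that it is Gaussian and independent of the rest.

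Section 2 states the results and Section 3 outlines the proofs, which occupy Sections 4–8. Lemmas and propositions are proved in the Supplement.

## 2. Main results

**Conventions.** Fix a large constant $\Lambda$. The constants $c$, $C$, and those hidden in $\lesssim$ and $O(\cdot)$, depend only on $\Lambda$, and $n\ge n_0(\Lambda)$. In Corollary 3 they may also depend on the dimension and the density. The variables $Z,Z_0,Z_1,\dots$ are independent and standard normal.

**Distances.** We write $d_{\rm K}$ for the Kolmogorov distance. We put $d_{\rm S}(X,Y)=\sup|\mathbb E\varphi(X)-\mathbb E\varphi(Y)|$, over all $\varphi$ whose first three derivatives are bounded by $1$. A *Gaussian quadratic polynomial* is a variable

$$Y=\sum_k\big(a_kZ_k+\lambda_k(Z_k^2-1)\big)$$

with square-summable coefficients. If $\operatorname{Var}Y=1$, then $\mathbb P(|Y-x|\le\varepsilon)\le C\sqrt\varepsilon$ by the Carbery–Wright inequality [3]. Smoothing an indicator at scale $\varepsilon$ therefore gives $d_{\rm K}(X,Y)\le Cd_{\rm S}(X,Y)^{1/7}$. So each bound on $d_{\rm S}$ below yields a Kolmogorov bound.

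### 2.1. The model and the statistics

**Definition 1 (Latent space graph).** Let $X_1,\dots,X_n$ be i.i.d. points of a standard probability space $\Omega$, and let $W:\Omega^2\to[0,1]$ be symmetric and measurable. Given the points, join $i$ and $j$ independently with probability $W(X_i,X_j)$. With all integrals taken against the law of $X_1$, put

$$p=\iint W,\qquad D=(n-1)p,\qquad T=W/p,\qquad w(x)=\int T(x,y)\,dy .$$

Both $\Omega$ and $W$ may depend on $n$. Throughout we assume

$$\Lambda^{-1}\le w\le\Lambda,\qquad D\ge\Lambda^{-1}.$$

We identify a kernel with its integral operator and write $\circ$ for composition. We also put $\kappa=p^{-2}\,\mathbb E[A_{12}A_{13}(1-A_{23})]$.

The kernel is *homogeneous* if $w\equiv1$. No symmetry of $\Omega$ is implied. In this case $\kappa$ is one minus the clustering coefficient, and $\theta_k\in[-1,1]$ denote the eigenvalues of $T$ on functions of mean zero. A homogeneous kernel is *non-degenerate* if

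$$p\le1-\Lambda^{-1},\qquad\sum_k\theta_k^4(1-\theta_k)^2\ge\Lambda^{-1}\sum_k\theta_k^4 . \tag{2.1}$$

A spectral gap implies the second condition, but is not needed for it. The condition excludes disjoint unions of cliques, for which $\mathcal F_n\equiv0$.

**Definition 2 (Degree-based index).** Let $h$ be a symmetric $C^4$ function on $(0,\infty)^2$. Assume that $h$ and its derivatives up to order four are bounded by $\Lambda(s+t+1/s+1/t)^\Lambda$. Put

$$S=\sum_{i<j}A_{ij}\,h(d_i/D,d_j/D).$$

We write $h_1,h_{11},h_{12}$ for partial derivatives of $h$.

By (1.1), $h=(s-t)^2/(st)$ gives $S=n\mathcal F_n$. The choice $h=(st)^{-1/2}$ gives $D$ times the Randić index. The choice $h=s+t-4$ gives $D^{-1}\sum_i(d_i-D)^2$, up to an additive constant.

### 2.2. Expected degree below $\sqrt n$

**Theorem 1 (Gaussian universality).** *Suppose $\operatorname{Var}S\ge n/\Lambda$, and put $\widetilde S=(S-\mathbb ES)/\sqrt{\operatorname{Var}S}$.*

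1. *We have $d_{\rm S}(\widetilde S,Z)\lesssim D^{-1/2}+D/\sqrt n$.*
2. *If $D\le\Lambda$, then $d_{\rm K}(\widetilde S,Z)\lesssim n^{-1/2}$.*

*Consequently $\widetilde S\Rightarrow Z$ for every sequence of such models with $D=o(\sqrt n)$.*

**Theorem 2 (Variance of the friendship paradox).** *We have $\operatorname{Var}\mathcal F_n\ge c/n$ in each of the following cases:*

1. *$W\le1-\Lambda^{-1}$;*
2. *$D\le\Lambda$ and $\kappa\ge\Lambda^{-1}$;*
3. *$W$ is homogeneous and non-degenerate.*

In all three cases, $\mathcal F_n$ is therefore asymptotically Gaussian when $D=o(\sqrt n)$, whatever the geometry.

### 2.3. Arbitrary density

Write $\tilde h(x,y)=h(w(x),w(y))$, and define $\tilde h_1,\tilde h_{11},\tilde h_{12}$ in the same way. Let $T_1$ and $T_{12}$ be the pointwise products $T\tilde h_1$ and $T\tilde h_{12}$. Put

$$b_1(x)=\int T_1(x,y)\,dy,\qquad b_2(x)=\int T\tilde h_{11}(x,y)\,dy,\qquad\beta(x,y)=\tilde h(x,y)+b_1(x)+b_1(y),$$

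$$\ell(x)=\int T(x,y)\big(\tilde h(x,y)+b_1(y)\big)\,dy,$$

$$g=T\beta+T\circ T_1+T_1^*\circ T+T\circ b_2\circ T+T\circ T_{12}\circ T .$$

Here $T\beta$ is a pointwise product, and $b_2$ acts by multiplication.

Let $\bar\ell$ and $\bar g$ be $\ell$ and $g$ centred in each variable. Let $(e_k)$ be an orthonormal basis of the mean-zero functions with $\bar ge_k=\lambda_ke_k$. Define

$$Y=D\sqrt n\sum_k\langle\ell,e_k\rangle Z_k+\frac D2\sum_k\lambda_k(Z_k^2-1)+\tau Z_0,\qquad\tau^2=\frac{(n-1)^2}2\iint W(1-W)\beta^2 . \tag{2.2}$$

**Theorem 3 (Quadratic approximation).** *Let $\sigma^2=\operatorname{Var}Y$. Then $\mathbb ES=\frac{nD}2\iint T\tilde h+O(n)$ and $|\sqrt{\operatorname{Var}S}-\sigma|\lesssim\sqrt n$. If $\sigma>0$, then*

$$d_{\rm S}\Big(\frac{S-\mathbb ES}\sigma,\frac Y\sigma\Big)\lesssim\frac{\sqrt n+D\|\bar\ell\|_\infty}\sigma .$$

*In particular, $S$ is asymptotically Gaussian if $\sigma\gg\sqrt n+D$.*

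**Remark 1 (Heterogeneous networks).** For the friendship paradox, $\mathcal E=\iint T\tilde h$ measures how much the expected degree varies along an edge. Since $sh_1+th_2=0$, we have $\iint T\beta=\mathcal E$. If $W\le1-\Lambda^{-1}$, the Cauchy–Schwarz inequality gives $\sigma^2\ge\tau^2\gtrsim nD\mathcal E^2$. So if also $\mathcal E\ge c$, the limit is Gaussian in the whole range $1\ll D\ll n$.

### 2.4. Homogeneous kernels

For a homogeneous kernel we have $\bar\ell=0$. The variance of (2.2) may then be of order $n$ or smaller, in which case Theorem 3 says nothing. The next theorem identifies the missing term.

Call $h$ *balanced* if $h+2h_1=0$ at $(1,1)$. Put $\alpha_2=h_1+\frac12h_{11}$ and $\alpha_3=\frac12h_{12}$, evaluated at $(1,1)$. The three examples above are balanced, with $(\alpha_2,\alpha_3)$ equal to $(1,-1)$, $(-\frac18,\frac18)$ and $(1,0)$.

**Theorem 4 (Spectral law).** *Let $W$ be homogeneous and $h$ balanced. Put*

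$$Y=D\sum_k(\alpha_2\theta_k^2+\alpha_3\theta_k^3)(Z_k^2-1)+\alpha_2(1-p)\sqrt{2n}\,Z_0,\qquad\sigma^2=\operatorname{Var}Y .$$

*If $\sigma^2\ge\Lambda^{-1}\big(n+D^2\sum_k\theta_k^4\big)$, then*

$$\Big|\frac{\operatorname{Var}S}{\sigma^2}-1\Big|\lesssim D^{-1/2},\qquad d_{\rm S}\Big(\frac{S-\mathbb ES}\sigma,\frac Y\sigma\Big)\lesssim D^{-1/2}+n^{-1/4}.$$

For $S=n\mathcal F_n$, condition (2.1) implies the hypothesis with a larger $\Lambda$, and we obtain (1.2). The centring is explicit, because the mean formula of [23] extends to all homogeneous kernels.

**Proposition 1.** *If $W$ is homogeneous and $p<1$, then*

$$\mathbb E\mathcal F_n=\kappa\big[1-(1-p)^{n-2}(1+(n-2)p)\big].$$

**Corollary 1 (All limit laws).** *Over sequences of non-degenerate homogeneous kernels, the possible limit laws of the standardised $\mathcal F_n$ are exactly the laws of*

$$a_0Z_0+\sum_{k\ge1}a_k(Z_k^2-1),\qquad a_k\ge0,\quad a_0^2+2\sum_{k\ge1}a_k^2=1 .$$

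*The standardised $\mathcal F_n$ converges to $Z$ if and only if $D\max_k\theta_k^2(1-\theta_k)=o(\sigma)$.*

**Remark 2 (Sharpness of $\sqrt n$).** Take $\Omega=\{\pm1\}$ and $W(x,y)=n^{-1/2}(1+xy/2)$. Then $D\sim\sqrt n$ and $\theta_1=\frac12$. Theorem 4 gives

$$\sqrt n\,(\mathcal F_n-\mathbb E\mathcal F_n)\Rightarrow\tfrac18(Z_1^2-1)+\sqrt2Z_0 .$$

### 2.5. Random geometric graphs

We now return to the model of [23]. The space is the $m$-dimensional torus, and points at $L_\infty$ distance less than $r<\frac12$ are joined.

**Corollary 2 (Arbitrary dimension).** *Let the points be uniform. Let $m=m_n$ and $r=r_n$ be arbitrary, subject to $p=(2r)^m\le1-\Lambda^{-1}$ and $D\ge\Lambda^{-1}$. Then the kernel is non-degenerate, possibly with a larger $\Lambda$, and $\mathcal F_n$ is asymptotically Gaussian if and only if $m/r\to\infty$. If $p$ is fixed and $m\to\infty$, then*

$$\operatorname{Var}\mathcal F_n\sim\frac{4p^2\log^3(1/p)}{3m^2}+\frac{2(1-p)^2}n .$$

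So the variance reaches its Erdős–Rényi value once $m\gg\sqrt n$, although the geometry can be detected up to dimension $n^{1-o(1)}$ [1].

**Corollary 3 (Non-uniform density).** *Fix $m$ and a positive $C^2$ density $\varrho$. If $r\to0$ and $nr^m\to\infty$, then $\mathcal F_n$ is asymptotically Gaussian, and*

$$\operatorname{Var}\mathcal F_n\sim\sigma_m^2(2r)^m\int\varrho^2\,d\mathrm{vol}+\frac{n(2r)^{2m}r^4}9\operatorname{Var}\big[\nabla^2\varrho(X_1)\big].$$

*Here $\nabla^2$ is the Laplacian, and $\sigma_m^2=2[(\frac23)^m-2(\frac{115}{192})^m+(\frac{11}{20})^m]$ is the constant of [23].*

**Remark 3 (Comparison with the literature, and scope).** For $D\gtrsim1$ we recover the limit laws of [23], and Theorem 4 also covers the sphere of [21]. For large $D$, the Kolmogorov rates of [23] are better than ours in that model. We do not treat $D\to0$ or power-law degrees. We also leave open the heterogeneous models with $D\gtrsim\sqrt n$ for which the bound of Theorem 3 does not tend to zero.

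## 3. Proof strategy

**Removing the geometry.** Every kernel is a limit of $\{0,1\}$-valued kernels, so $S$ may be treated as a symmetric function of i.i.d. points. Volume computations are replaced by one bound: a connected pattern on $\nu$ vertices has probability $O(p^{\nu-1})$.

**Three Hoeffding levels.** As in [23], we combine the Efron–Stein inequality with the Hoeffding decomposition. There the remainder has variance $O(n)$, which can be the size of the whole statistic in our setting. We therefore expand to third order and keep the three-point component. The remainder then has variance $O(n/D)$.

**Gaussian replacement.** The first two levels are replaced by a Gaussian quadratic polynomial through Lindeberg's method, as in [18, 13]. The third level is Gaussian and independent of the first two when a certain operator norm is small. This is in the spirit of [6, 7, 15]. The norm is small whenever $p\to0$. For dense homogeneous kernels, it is small whenever the third level matters.

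**Bounded degree and lower bounds.** For bounded $D$ we use the Berry–Esseen bound of [12]. The variance lower bounds come from a reverse Poincaré argument, as in [19], and from an exact formula for the effect of two adjacent edges.

## 4. The decomposition

**Lemma 1 (Hard kernels).** *For every $W$ there are $\{0,1\}$-valued kernels $W^N$ with the same $p$ and the same range of $w$, such that the following hold as $N\to\infty$ with $n$ fixed. The law of the graph converges in total variation. The variables $Y$ of Theorems 3 and 4 converge in law and in variance. In the homogeneous case $\sum_k\theta_k^4$ converges.*

Our constants do not depend on the kernel, and $S$ is bounded for fixed $n$. So **we assume that $W$ is $\{0,1\}$-valued** in the proofs of Theorems 1, 2(2), 3 and 4. Then $A_{ij}=W(X_i,X_j)$ and $\tau=0$.

A function of several variables is *canonical* if it integrates to zero in each variable. We use two standard facts.

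**Theorem A (Hoeffding [11]; Efron–Stein [8]).** *A symmetric square-integrable function $G$ of $X_1,\dots,X_n$ is the orthogonal sum of its mean and its levels $\sum_{i_1<\dots<i_k}f_k(X_{i_1},\dots,X_{i_k})$, where each $f_k$ is symmetric and canonical. Moreover, $\operatorname{Var}G\le\sum_k\mathbb E(G-G^{(k)})^2$ for any functions $G^{(k)}$ that do not depend on $X_k$.*

Put $B=W+p$, so that $B\le2$ and $\int B(x,y)\,dy\lesssim p$. Let $\Gamma$ be a connected graph on a bounded number $\nu$ of vertices, and fix the positions of $k\ge1$ of them. Choose a spanning forest rooted at the fixed vertices and integrate from the leaves. This gives

$$\int\prod_{ab\in\Gamma}B(x_a,x_b)\lesssim p^{\nu-k}. \tag{4.1}$$

**Lemma 2 (Connected patterns).** *Let $|\psi|\lesssim\prod_{ab\in\Gamma}B(x_a,x_b)$, and let $U=\sum\psi(X_{i_1},\dots,X_{i_\nu})$, summed over distinct indices. The kernel $f_k$ of level $k$ of $U$ satisfies*

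$$\int|f_k|\,dx_1\cdots dx_j\lesssim D^{\nu-k}p^j\qquad(0\le j<k),$$

*uniformly in the remaining variables. The variance of this level is $O(nD^{2\nu-k-1})$. It is also $O(n^{2\nu-k}\max_{|I|=k}\|\psi_I\|_2^2)$, where $\psi_I$ is the canonical projection of $\mathbb E[\psi\mid x_I]$.*

Let $K(x,y)=W(x,y)-pw(x)$ and $K_{ik}=K(X_i,X_k)$. Then $|K|\lesssim B$, $\int K(x,y)\,dy=0$, and

$$\varepsilon_i:=\frac{d_i}D-w(X_i)=\frac1D\sum_{k\ne i}K_{ik}.$$

Expand each summand of $S$ around $(w(X_i),w(X_j))$. This gives $S=S_0+S_1+S_2+S_3+R_4$, where $S_s$ collects the terms of degree $s$ in $(\varepsilon_i,\varepsilon_j)$.

**Lemma 3 (Taylor remainder).** *We have $|\mathbb ER_4|\lesssim n/D$ and $\operatorname{Var}R_4\lesssim n/D$.*

**Proposition 2 (Decomposition).**

1. *There are symmetric canonical kernels $u,v,f$ such that*
$$S-\mathbb ES=\sum_iu(X_i)+\sum_{i<j}v(X_i,X_j)+\sum_{i<j<k}f(X_i,X_j,X_k)+R,\qquad\operatorname{Var}R\lesssim n/D .$$
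*They satisfy $|u|\lesssim D$, $|v|\lesssim1$, $\int|v|\,dy\lesssim p$ and*
$$\int|f|\,dx_1\cdots dx_j\lesssim p^j/D\qquad(j=0,1,2). \tag{4.2}$$
2. *We have $\mathbb ES=\frac{nD}2\iint T\tilde h+O(n)$, and*
$$S-\mathbb ES=D\sum_i\bar\ell(X_i)+p\sum_{i<j}\bar g(X_i,X_j)+R',\qquad\operatorname{Var}R'\lesssim n .$$

## 5. Proofs for large expected degree

### 5.1. Three approximation lemmas

For bounded symmetric canonical kernels $u,v$, put $V=\sum_iu(X_i)+\sum_{i<j}v(X_i,X_j)$. If $v$ has eigenvalues $\lambda_k$ and eigenbasis $(e_k)$, put

$$V^\circ=\sqrt n\sum_k\langle u,e_k\rangle Z_k+\frac{n-1}2\sum_k\lambda_k(Z_k^2-1).$$

Then $\operatorname{Var}V^\circ=(1+O(1/n))\operatorname{Var}V$.

**Lemma 4 (Invariance).** *Suppose $|u|\le M$, $|v|\le M$ and $n\int v(x,y)^2dy\le M^2$ for all $x$. If $\sigma^2\gtrsim\operatorname{Var}V$, then*

$$d_{\rm S}(V/\sigma,V^\circ/\sigma)\lesssim M/\sigma+n^{-1/2}.$$

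For a symmetric kernel $f$ of three variables, let $\|f\|_{\rm op}$ be the norm of the map $\psi\mapsto\int f(x,\cdot,\cdot)\psi(x)\,dx$ from $L^2(\Omega)$ to $L^2(\Omega^2)$.

**Lemma 5 (The third level decouples).** *Suppose $|v|\lesssim1$. Let $f$ be symmetric and canonical and satisfy (4.2). Put $H=\sum_{i<j<k}f(X_i,X_j,X_k)$, $\varsigma^2=\operatorname{Var}H$ and $\rho=n\|f\|_{\rm op}$. Let $Z$ be independent of the points. If $\sigma^2\gtrsim n+\operatorname{Var}V$, then*

$$d_{\rm S}\Big(\frac{V+H}\sigma,\frac{V+\varsigma Z}\sigma\Big)\lesssim\frac{\rho\sqrt n}\sigma+n^{-1/2}.$$

**Lemma 6.** *A Gaussian quadratic polynomial with coefficients $a_k,\lambda_k$ is within Wasserstein distance $3\sup_k|\lambda_k|$ of the centred normal law with the same variance.*

### 5.2. Proof of Theorem 1(1)

Let $\sigma^2=\operatorname{Var}S\gtrsim n$, and write $S-\mathbb ES=V+H+R$ as in Proposition 2(1). Dropping $R$ costs $O(D^{-1/2})$ in $d_{\rm S}$, and $\operatorname{Var}(V+H)=\sigma^2(1+O(D^{-1/2}))$.

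By Schur's test and (4.2),

$$\|f\|_{\rm op}^2\lesssim\frac{p^2}D\cdot\frac pD,$$

so $\rho\lesssim\sqrt p\lesssim D/\sqrt n$. Lemma 5 therefore replaces $H$ by $\varsigma Z$ at cost $O(D/\sqrt n)$. Lemma 4, with $M\lesssim D$, replaces $V$ by $V^\circ$ at the same cost.

Schur's test also gives $\|v\|_{\rm op}\lesssim p$, so the quadratic coefficients of $V^\circ+\varsigma Z$ are $O(D)$. By Lemma 6, $(V^\circ+\varsigma Z)/\sigma$ is within $O(D/\sqrt n)$ of a centred normal law with variance $1+O(D^{-1/2})$. ∎

### 5.3. Proof of Theorem 3

The statements on the mean and the variance follow from Proposition 2(2). Take $u=D\bar\ell$ and $v=p\bar g$, so that $V^\circ=Y$. By the definition of $g$, we have $|\ell|\lesssim1$, $|v|\lesssim1$ and $\int|v|\,dy\lesssim p$.

Lemma 4 applies with $M\lesssim D\|\bar\ell\|_\infty+\sqrt D$. Its term $n^{-1/2}$ is absorbed, because $\sigma\lesssim\sqrt nM$. Dropping $R'$ costs $O(\sqrt n/\sigma)$. The last assertion follows from Lemma 6, since the quadratic coefficients of $Y$ are $O(D)$. ∎

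## 6. Proofs for homogeneous kernels

Now $K=W-p$ is symmetric. Put $K_2=K\circ K$, $K_3=K\circ K_2$ and $\omega=p\sum_k\theta_k^4\le1$. Then

$$\int K(x,y)^2dy=p(1-p),\quad|K_2|\le p,\quad\|K_2\|_2^2=p^3\omega,\quad\|K\|_{\rm op}^2\le\min\{p^2,(p^3\omega)^{1/2}\}. \tag{6.1}$$

Define $f_0(x;y,z)=K(x,y)K(x,z)-K_2(y,z)$, and

$$v=2\Big(\alpha_2\frac{K_2}p+\alpha_3\frac{K_3}{p^2}\Big),\qquad f(x,y,z)=\frac2D\big[f_0(x;y,z)+f_0(y;x,z)+f_0(z;x,y)\big].$$

Both kernels are symmetric and canonical. Let $V$ and $H$ be the corresponding sums, with $u=0$.

**Proposition 3.** *If $h$ is balanced, then $S-\mathbb ES=V+\alpha_2H+R$ with $\operatorname{Var}R\lesssim n(\omega+1/D)$.*

**Lemma 7.** *The kernel $f$ satisfies (4.2), and*

$$n\|f\|_{\rm op}\lesssim(p\omega)^{1/4},\qquad\operatorname{Var}H=2n(1-p)^2+O(1+n\sqrt\omega).$$

*Moreover, $|v|\lesssim1$ and $\int v(x,y)^2dy\lesssim(p\omega)^{1/2}$.*

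### 6.1. Proof of Theorem 4

The hypothesis says that $\sigma^2\gtrsim n(1+D\omega)$. It follows that

$$n(\omega+1/D)\lesssim\sigma^2/D,\qquad n\sqrt\omega\lesssim\sigma^2D^{-1/2},\qquad n(p\omega)^{1/2}\lesssim\sigma . \tag{6.2}$$

The eigenvalues of $v$ are $2p(\alpha_2\theta_k^2+\alpha_3\theta_k^3)$, so $V^\circ$ is the first term of $Y$. Since $V$ and $H$ are orthogonal, Proposition 3, Lemma 7 and (6.2) give the variance estimate.

For the law we make four replacements, each justified by (6.2).

- Dropping $R$ costs $O(D^{-1/2})$.
- Lemma 5 replaces $\alpha_2H$ by an independent normal variable. The cost is $O((p\omega)^{1/4}\sqrt n/\sigma+n^{-1/2})$, which is $O(n^{-1/4})$.
- Changing the variance of that variable to $2n\alpha_2^2(1-p)^2$ costs $O(D^{-1/2})$.
- Lemma 4, with $M\lesssim\sqrt\sigma$, replaces $V$ by $V^\circ$ at cost $O(n^{-1/4})$. ∎

### 6.2. Proof of Corollary 1

Along a subsequence with bounded $D$, the limit is Gaussian by Theorems 1 and 2. The criterion then holds as well, because $\sigma\gtrsim\sqrt n$.

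If $D\to\infty$, apply Theorem 4. Arrange the coefficients $a_{k,n}=D\theta_k^2(1-\theta_k)/\sigma\ge0$ in decreasing order, so that $a_{k,n}\le k^{-1/2}$. Pass to a subsequence along which $a_{k,n}\to a_k$ for every $k$. By Lemma 6, the terms with $k>J$ are within $O(J^{-1/2})$ of a normal variable. Hence the limit has the stated form. Its third cumulant is $8\sum_{k\ge1}a_k^3$, so it is Gaussian exactly when $a_1=0$.

Conversely, suppose first that $a_0>0$ and that $a_k=0$ for $k>J$. On $\{\pm1\}^J$ take

$$W(x,y)=\tfrac12\Big(1+\sum_k\theta_kx_ky_k\Big),\qquad\theta_k^2=\frac{\sqrt2\,a_k}{a_0\sqrt n}.$$

For large $n$ this kernel is non-degenerate, and Theorem 4 gives the required limit. These laws are dense in the family, so a diagonal argument gives all the others. ∎

## 7. Bounded expected degree and variance bounds

### 7.1. Proof of Theorem 1(2)

Take three independent copies $X,X',X''$ of the sample. A *recombination* takes each coordinate from one of them. Let $\nabla_iS$ be the change in $S$ when coordinate $i$ is replaced by $X_i'$, and let $\nabla_{ij}$ be the iterated difference.

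**Theorem B (Lachièze-Rey–Peccati [12, Theorem 5.1], with Cauchy–Schwarz applied to one term).** *Let $S$ be symmetric with variance $\sigma^2$. With suprema over recombinations $x^1,\dots,x^4$, put*

$$B_1=\sup\mathbb E\big[\mathbf 1\{\nabla_{12}S(x^1)\ne0\}\,\nabla_1S(x^2)^2\,\nabla_2S(x^3)^2\big],$$

$$B_2=\sup\mathbb E\big[\mathbf 1\{\nabla_{12}S(x^1)\ne0,\ \nabla_{13}S(x^2)\ne0\}\,\nabla_2S(x^3)^2\,\nabla_3S(x^4)^2\big].$$

*Then, with an absolute constant $C$,*

$$d_{\rm K}(\widetilde S,Z)\le\frac{C\sqrt n}{\sigma^2}\Big(\sqrt{nB_1}+n\sqrt{B_2}+\sqrt{\mathbb E(\nabla_1S)^4}\Big)+\frac{Cn}{\sigma^3}\sqrt{\mathbb E(\nabla_1S)^6}.$$

**Lemma 8.** *If $D\le\Lambda$, then $\mathbb E(\nabla_1S)^6\lesssim1$, $B_1\lesssim p$, $B_2\lesssim p^2$ and $\mathbb E(\nabla_{12}S)^2\lesssim p$.*

Since $p\lesssim1/n$ and $\sigma^2\gtrsim n$, part (2) follows. For the final assertion of Theorem 1, note that every subsequence has a further subsequence along which $D$ is bounded or tends to infinity. ∎

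### 7.2. Proof of Theorem 2

Here $S=n\mathcal F_n$.

**Case (2).** Let $\pi_k$ be the variance of level $k$ of $S$. The Hoeffding decomposition gives

$$\sum_kk\pi_k=\frac n2\,\mathbb E(\nabla_1S)^2,\qquad\sum_kk(k-1)\pi_k=\frac{n(n-1)}4\,\mathbb E(\nabla_{12}S)^2 .$$

By Lemma 8, $\sum_kk^2\pi_k\lesssim n$.

Suppose the component of vertex $1$ is a three-vertex path centred at $1$, and $X_1'$ is adjacent to none of $X_2,\dots,X_n$. Then $|\nabla_1S|=1$. This event has probability at least

$$\binom{n-1}2\kappa p^2(1-2\Lambda p)(1-4\Lambda p)^{n-3}\ge c .$$

Thus $\sum_kk\pi_k\gtrsim n$. By Cauchy–Schwarz,

$$\operatorname{Var}S\ge\frac{(\sum_kk\pi_k)^2}{\sum_kk^2\pi_k}\gtrsim n .$$

**Case (1).** Here we work with the original kernel. We have $\kappa\ge\Lambda^{-1}\int w^2\ge\Lambda^{-1}$. By case (2), we may therefore assume that $D$ exceeds a large constant.

Let $\delta$ be the mixed second difference of $S$ in the edge variables $A_{12}$ and $A_{13}$. Given the points, the edges are independent. The orthogonal component of $S$ on these two edges has variance

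$$W_{12}(1-W_{12})\,W_{13}(1-W_{13})\,\mathbb E[\delta\mid X]^2,$$

where $W_{ij}=W(X_i,X_j)$. Sum over all pairs of adjacent edges and apply Jensen's inequality. This gives

$$\operatorname{Var}S\gtrsim n^3p^2(\mathbb E^*\delta)^2, \tag{7.1}$$

where $\mathbb E^*$ denotes expectation given $A_{12}=A_{13}=1$.

On this event, let $\bar d$ be the mean degree of the neighbours of $1$ other than $2$ and $3$, with $\bar d=0$ if there are none. Taking differences term by term in $S=\sum_{i\ne j}A_{ij}(d_j/d_i-1)$ gives

$$\delta=\frac{2\bar d-d_2-d_3}{d_1(d_1-1)}+\sum_{j=2,3}\Big(\frac1{d_j}-\frac{A_{23}}{d_j(d_j-1)}\Big).$$

The last fraction is read as zero when $A_{23}=0$.

Given the set of neighbours of $1$, their degrees are exchangeable. So the first term has mean zero on $\{d_1\ge3\}$. On $\{d_1=2\}$ it contributes $O(De^{-cD})$. By Jensen's inequality, $\mathbb E^*[1/d_j]\gtrsim1/D$. The terms with $A_{23}$ contribute $O(D^{-2})$, by the negative moment bound in Section S3. Hence $\mathbb E^*\delta\gtrsim1/D$, and (7.1) gives $\operatorname{Var}S\gtrsim n$.

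**Case (3).** For large $D$, use Theorem 4. For bounded $D$, it suffices by case (2) to show that $\kappa\ge c$. We have $\kappa=1-p-p\sum_k\theta_k^3$ and $p\sum_k\theta_k^2\le1-p$. With $\omega=p\sum_k\theta_k^4$, it follows from (2.1) that

$$\kappa\ge p\sum_k\theta_k^2(1-\theta_k)\ge\frac p2\sum_k\theta_k^4(1-\theta_k)^2\ge\frac\omega{2\Lambda}.$$

Cauchy–Schwarz also gives $\kappa\ge\Lambda^{-1}-\sqrt\omega$. One of the two bounds is at least $c$. ∎

## 8. Proofs for random geometric graphs

### 8.1. Proof of Corollary 2

The eigenvalues are $\theta_\xi=\prod_{b\le m}s_{\xi_b}$ for $\xi\in\mathbb Z^m\setminus\{0\}$, where $s_k=\sin(2\pi rk)/(2\pi rk)$ and $s_0=1$.

*Non-degeneracy.* If $r\ge\frac1{10}$, then $|\theta_\xi|\le1-c$ for all $\xi\ne0$. If $r<\frac1{10}$, at least $c/r$ integers $k$ satisfy $2\pi rk\in[2,2.7]$, and for these $0.15\le s_k\le\frac12$. Also $\sum_ks_k^4\le\sum_ks_k^2=1/(2r)$. So the vectors $\xi$ whose first coordinate is such a $k$ carry a fixed fraction of $\sum_\xi\theta_\xi^4$, and they have $|\theta_\xi|\le\frac12$. This proves (2.1).

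*Gaussianity.* Signed permutations of the coordinates show that each eigenvalue has multiplicity at least $2m$. So the criterion of Corollary 1 holds if $m\to\infty$. It also holds if $r\to0$, because then $\sigma^2\gtrsim D^2/r$. If instead, along a subsequence, $m$ is fixed and $r$ tends to a positive limit, that limit is below $\frac12$. Then $\sigma\asymp n\asymp D\max_\xi\theta_\xi^2(1-\theta_\xi)$, and the criterion fails.

*Variance.* For fixed $p$ and $m\to\infty$, put $\lambda=1-2r\sim\log(1/p)/m$. Then $|\theta_\xi|\le\lambda/(1-\lambda)\to0$. Parseval's identity, applied to the self-convolution of an arc of length $\lambda$, gives

$$\sum_{k\ne0}s_k^4=\frac{\frac23\lambda^3-\lambda^4}{(1-\lambda)^4}.$$

Hence $\sum_\xi\theta_\xi^4\sim\frac23m\lambda^3$, and Theorem 4 gives the formula. ∎

### 8.2. Proof of Corollary 3

Put $\mathsf v=(2r)^m$. Let $\tilde\varrho(x)$ be the average of $\varrho$ over the cube of radius $r$ around $x$, so that $w=\mathsf v\tilde\varrho/p$. For the friendship paradox,

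$$h_1=\frac1t-\frac t{s^2},\qquad h_{11}=\frac{2t}{s^3},\qquad h_{12}=-\frac1{s^2}-\frac1{t^2}.$$

Each coordinate has second moment $r^2/3$ on the cube. Taylor expansion therefore gives, uniformly in $x$,

$$b_1=-\frac{r^2}3\Big(\frac{\nabla^2\varrho}\varrho+\frac{|\nabla\varrho|^2}{\varrho^2}\Big)+o(r^2),\qquad\int W\tilde h\,dy=\frac{\mathsf vr^2}3\,\frac{|\nabla\varrho|^2}\varrho+o(\mathsf vr^2).$$

The gradient terms cancel in $\ell$, leaving

$$p\ell=-\tfrac13\mathsf vr^2\nabla^2\varrho+o(\mathsf vr^2).$$

On edges we have $\beta=O(r^2)$, $\tilde h_1=O(r)$ and $\tilde h_{12}=-2w^{-2}+O(r)$. Also $b_2=2/w+O(r)$. Let $P_j$ be the $j$-fold Lebesgue convolution of the indicator of the cube. Then

$$pg(x,y)=\frac{2(\mathsf vP_2-P_3)(x-y)}{\mathsf v^2}+O(r)\,\mathbf 1\{\|x-y\|_\infty\le3r\}.$$

For $r<\frac16$, the Lebesgue integral of the square of the main term over $x-y$ is $2\sigma_m^2\mathsf v$ [23, Theorem 2(i) and its proof]. Centring changes $\|pg\|_2^2$ by $O(\mathsf v^2)$. Thus

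$$\|p\bar g\|_2^2\sim2\sigma_m^2\mathsf v\int\varrho^2\,d\mathrm{vol}.$$

Now $\sigma^2/n^2\sim n\|p\bar\ell\|_2^2+\frac12\|p\bar g\|_2^2$, which is the stated expression. Here we use that $\nabla^2\varrho$ is non-constant unless $\varrho$ is constant, and that $\ell=0$ in the constant case. Finally $\sigma^2\gtrsim nD\gg n+D^2$, so Theorem 3 applies. ∎

## Supplement

### S1. Proof of Lemma 1

On $\Omega\times\{1,\dots,N\}\times[0,1)^N$, with uniform laws on the new factors, put

$$W^N\big((x,i,u),(x',i',u')\big)=\mathbf 1\{(u_{i'}+u'_i)\bmod1<W(x,x')\}.$$

With probability at least $1-n^2/N$, the $n$ sampled indices are distinct. Conditionally on this, the graph has the original law.

The difference $E=W^N-W$ integrates to zero in $u$, and also in $u'$. Hence $p,w,b_1,b_2,\beta$ and $\ell$ are unchanged.

Now compose two kernels, each equal to $W$ or $E$ times a bounded function of the $\Omega$-coordinates. If exactly one of them involves $E$, the composition is zero. If both do, it vanishes unless $i=i'$, because otherwise the two factors use independent coordinates of the middle point. Its $L^2$ norm is then $O(N^{-1/2})$.

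So all composite terms converge in $L^2$. This settles $\sum_k\theta_k^4$ and the variable of Theorem 4. It also gives $\bar g^N=\bar g+\beta E/p+o(1)$ in $L^2$.

The operator $\beta E$ annihilates functions of $x$. Its operator norm tends to zero, since its square does so in $L^2$. Its squared $L^2$ norm is $\iint W(1-W)\beta^2$. By Lemma 6, its contribution to (2.2) converges to an independent normal variable of variance $\tau^2$. ∎

### S2. Proof of Lemma 2

The kernel $f_k$ is $(n-k)!/(n-\nu)!$ times a sum of boundedly many functions $\psi_I$, with their arguments permuted. This gives the last assertion.

Each $\psi_I$ is an alternating sum of partial integrals of $\psi$. Suppose we take its absolute value and integrate $j<k$ further variables. Then at least $\nu-k+j$ variables have been integrated in each term, and (4.1) bounds the result by $O(p^{\nu-k+j})$. This proves the kernel bound. The variance is at most $n^k\|f_k\|_\infty\|f_k\|_1\lesssim nD^{2\nu-k-1}$. ∎

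### S3. Proof of Lemma 3

Condition on at most five positions, including those of $i$ and of a neighbour of $i$. Then $d_i$ is an integer in $[1,4]$ plus a $\mathrm{Bin}(N,pw(X_i))$ variable with $N\ge n-5$.

For every fixed integer $q$, Rosenthal's inequality [17] gives $\|\varepsilon_i\|_q\lesssim D^{-1/2}$. Also

$$\mathbb E\big(1+\mathrm{Bin}(N,\pi)\big)^{-q}\le q!\,(N\pi)^{-q}.$$

Hence $J_{ij}=(1+d_i/D+d_j/D+D/d_i+D/d_j)^\Lambda$ has bounded conditional moments on edges.

The Taylor remainder $t_{ij}$ of an edge satisfies $|t_{ij}|\lesssim J_{ij}(|\varepsilon_i|+|\varepsilon_j|)^4$. Its conditional $L^2$ norm is therefore $O(D^{-2})$. This gives $|\mathbb ER_4|\lesssim n/D$.

Let $R_4^{(k)}$ be the same sum in the graph with vertex $k$ deleted, keeping $D$ and $w$. Then $R_4-R_4^{(k)}$ has two parts.

- The first is $\sum_{j\sim k}t_{kj}$.
- The second comes from the paths $k\sim i\sim j$ with $j\ne k$. On such an edge $ij$, both degrees drop by at most one and stay positive. By the mean value theorem, $t_{ij}$ changes by at most $CD^{-1}J_{ij}(|\varepsilon_i|+|\varepsilon_j|+D^{-1})^3$. This has conditional $L^2$ norm $O(D^{-5/2})$.

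Expand the squares, condition on the at most five vertices involved, and use (4.1). We get

$$\mathbb E(R_4-R_4^{(k)})^2\lesssim D^2\cdot D^{-4}+D^4\cdot D^{-5}\lesssim D^{-1}.$$

Theorem A completes the proof. ∎

### S4. Proof of Proposition 2

Insert the sums that define the $\varepsilon$'s. Then $S_s$ is $D^{-s}$ times a sum over an edge $ij$ with $s$ *leaves*, each attached to $i$ or $j$ by a factor $K$. Split this sum according to which indices coincide. Each piece is $D^{-s}U$, with $U$ as in Lemma 2 and $\nu\le s+2$. Its level $k$ has variance

$$O(nD^{2\nu-k-1-2s}). \tag{S.1}$$

For $k\ge4$ this is $O(n/D)$. The kernel bounds of Lemma 2 for $k\le3$, together with Lemma 3, give part (1).

For part (2), levels $k\ge3$ have variance $O(n)$. Pieces with a coincidence have $\nu\le s+1$, so their mean and variance are $O(n)$.

It remains to find the mean and the first two levels of the pieces with distinct indices. Since $\int K(x,y)\,dy=0$, a non-zero component must contain every leaf. So $S_3$ contributes nothing, and only $S_0$ contributes to the mean. The canonical projection allows us to replace $K$ by $pT$. Before centring, the contributions to the kernels are as follows, where $k,l$ denote leaves.

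| piece | variables kept | kernel |
|---|---|---|
| $S_0$ | $i$ or $j$ | $D\int T\tilde h(x,y)\,dy$ |
| $S_1$ | $k$ | $(n-2)p\int T(x,y)b_1(y)\,dy$ |
| $S_0$ | $i,j$ | $pT\tilde h$ |
| $S_1$ | $i,k$ | $\frac{n-2}{n-1}\,pT(x,y)(b_1(x)+b_1(y))$ |
| $S_1$ | $j,k$ | $\frac{n-2}{n-1}\,p(T\circ T_1+T_1^*\circ T)$ |
| $S_2$ | $k,l$ | $\frac{(n-2)(n-3)}{(n-1)^2}\,p(T\circ b_2\circ T+T\circ T_{12}\circ T)$ |

Up to factors $1+O(1/n)$, these add up to $D\ell$ and $pg$. Removing those factors leaves an error of variance $O(nD^2/n^2)=O(n)$. ∎

### S5. Proof of Lemma 4

Conditional expectation on a finite partition preserves the hypotheses, and $V,V^\circ$ depend continuously on $(u,v)$ in $L^2$. So we may assume that $\Omega$ is finite.

Put $\mathbf x_i=(e_k(X_i))_k$, a centred vector with identity covariance, and regard $u$ and $v$ as a vector and a matrix. Then

$$V=\sum_i\langle u,\mathbf x_i\rangle+\sum_{i<j}\langle\mathbf x_i,v\mathbf x_j\rangle$$

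is affine in each $\mathbf x_i$.

Replace the $\mathbf x_i$ one at a time by standard Gaussian vectors $\mathbf g_i$. The first two moments match, so step $i$ costs at most

$$C\sigma^{-3}\,\mathbb E\big(|\langle\mathbf x_i,\mathbf y\rangle|^3+|\langle\mathbf g_i,\mathbf y\rangle|^3\big),$$

where $\mathbf y$ is $u$ plus $v$ applied to the sum of the other vectors. Given $\mathbf y$, the Gaussian term has mean $C\|\mathbf y\|^3$. By Jensen's inequality, this is at most a constant times the mean of the other term.

Given $X_i=x$, the variable $\langle\mathbf x_i,\mathbf y\rangle$ is $u(x)$ plus a sum of independent centred terms. Each term is either $v(x,X_j)$ or a Gaussian with the same variance. By Rosenthal's inequality, the third absolute moment is at most

$$CM\Big(u(x)^2+n\int v(x,y)^2dy\Big).$$

The total cost is thus $O(M\operatorname{Var}V/\sigma^3)=O(M/\sigma)$.

Finally, put $\mathbf z=n^{-1/2}\sum_i\mathbf g_i$. The Gaussian version of $V$ equals

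$$\sqrt n\,\langle u,\mathbf z\rangle+\frac n2\big(\langle\mathbf z,v\mathbf z\rangle-\operatorname{tr}v\big)-\frac12\sum_i\big(\langle\mathbf g_i,v\mathbf g_i\rangle-\operatorname{tr}v\big).$$

This differs from a copy of $V^\circ$ by $O(\sqrt n\|v\|_2)=O(\sigma/\sqrt n)$ in $L^2$. ∎

### S6. Proof of Lemma 5

The parts of $H$ and $V$ that involve $X_1$ are

$$\xi=\sum_{1<a<b}f(X_1,X_a,X_b),\qquad q=u(X_1)+\sum_{a>1}v(X_1,X_a).$$

We have $\mathbb E\xi^2=3\varsigma^2/n$ and $\mathbb Eq^2\lesssim\sigma^2/n$. By (4.2), for all $x,y,z$,

$$\|f(x,\cdot,\cdot)\|_2^2\lesssim n^{-2},\qquad\|f(\cdot,y,z)\|_2^2\lesssim n^{-1}. \tag{S.2}$$

**Step 1: moments.** Expand $\mathbb E[\xi^4\mid X_1]$ over four pairs of indices. A non-zero term uses each index at least twice, so it involves $\nu\le4$ indices. View the pairs as the edges of a graph. By (4.2), a connected component with $j$ vertices contributes $O(p^j)$, and each edge contributes a factor $D^{-1}$. Hence

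$$\mathbb E[\xi^4\mid X_1]\lesssim\sum_{\nu\le4}(np)^\nu D^{-4}\lesssim1 .$$

Since $|v|\lesssim1$, Rosenthal's inequality gives $\mathbb E[q^4\mid X_1]^{1/2}\lesssim\mathbb E[q^2\mid X_1]+1$. Therefore

$$\mathbb E|\xi|(q^2+\xi^2)\lesssim\sigma^2/n. \tag{S.3}$$

**Step 2: conditional second moments.** Let $\mathbb E_1$ denote integration over $X_1$. We claim that

$$\operatorname{Var}(\mathbb E_1\xi^2)\lesssim\rho^2+\frac1n,\qquad\mathbb E(\mathbb E_1\xi q)^2\lesssim\Big(\rho^2+\frac1n\Big)\frac{\sigma^2}n . \tag{S.4}$$

The variable $\mathbb E_1\xi^2$ is a sum of terms $\int f(x,X_a,X_b)f(x,X_c,X_d)\,dx$. We split the sum by the number of distinct indices and use Theorem A.

- *Four indices.* The kernel is canonical and has norm at most $\|f\|_{\rm op}\|f\|_2$. The variance is $O(n^4\|f\|_{\rm op}^2\|f\|_2^2)=O(\rho^2)$.
- *Three indices*, say $a=c$. The kernel is canonical in $b$ and $d$. Its integral over $a$ has norm at most $\|f\|_{\rm op}\|f\|_2$, so level two contributes $O(\rho^2)$. Level three contributes $O(n^3\sup_x\|f(x,\cdot,\cdot)\|_2^4)=O(1/n)$.
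- *Two indices.* The kernel is $\|f(\cdot,y,z)\|_2^2$. By (S.2), level one contributes $O(n^3\cdot n^{-4})$ and level two contributes $O(n^2\cdot n^{-1}\cdot n^{-2})$.

This proves the first bound.

In $\mathbb E_1\xi q$, the part with $u$ is canonical and has second moment $O(\rho^2\|u\|_2^2)$. The remaining terms are $\int f(x,X_a,X_b)v(x,X_c)\,dx$.

- *Three indices.* The kernel is canonical, and the contribution is $O(n^3\|f\|_{\rm op}^2\|v\|_2^2)$.
- *Two indices*, say $c=a$. The kernel is canonical in $b$. Level one contributes $O(n^3\|f\|_{\rm op}^2\|v\|_2^2)$. Level two contributes $O(\|v\|_2^2)$, by Cauchy–Schwarz and (S.2).

Since $\|u\|_2^2+n\|v\|_2^2\lesssim\sigma^2/n$, the second bound follows.

**Step 3: interpolation.** Put $U_t=(V+\sqrt tH+\sqrt{1-t}\,\varsigma Z)/\sigma$. By symmetry and Gaussian integration by parts,

$$\frac d{dt}\mathbb E\varphi(U_t)=\frac n{6\sigma\sqrt t}\,\mathbb E[\xi\varphi'(U_t)]-\frac{\varsigma^2}{2\sigma^2}\,\mathbb E\varphi''(U_t).$$

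The variable $U_t'=U_t-(q+\sqrt t\xi)/\sigma$ does not involve $X_1$, and $\mathbb E_1\xi=0$. Expanding both terms around $U_t'$ and using (S.3), we obtain

$$\frac d{dt}\mathbb E\varphi(U_t)=\frac n{6\sigma^2}\,\mathbb E\Big[\big(t^{-1/2}\mathbb E_1\xi q+\mathbb E_1\xi^2-\mathbb E\xi^2\big)\varphi''(U_t')\Big]+O\Big(\frac1{\sigma\sqrt t}\Big).$$

Now apply (S.4), use $\sigma\gtrsim\sqrt n$, and integrate over $t\in(0,1)$. ∎

### S7. Proof of Lemma 6

This is the standard computation of [14]. Let $s^2=\operatorname{Var}Y$. Gaussian integration by parts gives $\mathbb E[Y\psi(Y)]=\mathbb E[G\psi'(Y)]$, where

$$G=\sum_k(a_k+\lambda_kZ_k)(a_k+2\lambda_kZ_k).$$

We have $\mathbb EG=s^2$ and

$$\operatorname{Var}G=\sum_k(9a_k^2\lambda_k^2+8\lambda_k^4)\le9s^2\sup_k\lambda_k^2 .$$

By Stein's method, the Wasserstein distance is at most $\mathbb E|G-s^2|/s$. ∎

### S8. Proof of Proposition 3

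Use $\sum_jA_{ij}=D(1+\varepsilon_i)$ in the Taylor expansion. The terms linear in $\varepsilon$ cancel because $h$ is balanced. Up to a constant and $R_4$, we are left with

$$\alpha_2D\sum_i\varepsilon_i^2+\alpha_3\sum_{i\ne j}A_{ij}\varepsilon_i\varepsilon_j$$

plus bounded multiples of

$$D\sum_i\varepsilon_i^3,\qquad\sum_{i\ne j}A_{ij}\varepsilon_i^3,\qquad\sum_{i\ne j}A_{ij}\varepsilon_i^2\varepsilon_j .$$

In this order, the five sums carry the normalisations $D^{-s}$ with $s=1,2,2,3,3$. Each involves at most $s+2$ indices. By (S.1), every level of every piece has variance $O(n/D)$, except when $\nu=s+1$ and $k=1$, or when $\nu=s+2$ and $k\le3$. We examine these two cases using the last bound of Lemma 2.

**Case $\nu=s+1$, $k=1$.** Suppose the pattern is a tree, possibly with multiple edges. Every polynomial in the $\{0,1\}$-valued kernel $W$ has constant row integrals, so the first level vanishes.

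The only other patterns are $A_{ij}K_{ik}K_{jk}$ and $A_{ij}K_{ik}K_{jk}K_{il}$. Put $t(x)=\int K(x,y)K_2(x,y)\,dy$, so that $\|t\|_2^2\le p^4\omega$ by (6.1). The one-point conditional expectations of the first pattern all equal $t$. Those of the second vanish, except at $l$, where we get the operator $K$ applied to $t$. In both cases the squared norm is at most $p^{2s}\omega$, and the variance is $O(n\omega)$.

**Case $\nu=s+2$.** A non-zero component contains all the leaves.

- The first sum gives exactly $H+\frac{2(n-2)}D\sum_{k<l}K_2(X_k,X_l)$.
- In the second sum, level two is $\frac{2(n-2)(n-3)}{D^2}\sum_{k<l}K_3(X_k,X_l)$. Level three comes from $K(x,y)K_2(x,z)$, whose squared norm is at most $p^4\omega$.
- In the third sum, conditioning on the three leaves gives squared norm $\iint K_2^3\le p^4\omega$.
- In the last two sums, conditioning on the three leaves gives squared norm at most
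$$p\,\mathbb E\big[A_{12}A_{34}K_2(X_1,X_3)^2\big]=p^6\omega .$$

Apart from $H$, each of these third levels therefore has variance $O(n\omega)$. After multiplication by $\alpha_2$ and $\alpha_3$, the two second levels add up to $V$, up to factors $1+O(1/n)$. Removing these factors leaves an error of variance $O(p\omega)$. Lemma 3 completes the proof. ∎

### S9. Proof of Lemma 7

The function $f$ is the third-level kernel of $D^{-1}\sum K_{ik}K_{il}$, so (4.2) follows from Lemma 2. The bounds on $v$ follow from (6.1), since $\|K_2(x,\cdot)\|_2^2\le p\|K\|_{\rm op}^2$.

Let $\|\psi\|_2=1$, and let $\bar\psi$ be $\psi$ minus its mean. Testing $f_0$ against $\psi$ in its first variable gives squared norm

$$\iint\bar\psi(x)\bar\psi(x')K_2(x,x')^2\le\sup_x\|K_2(x,\cdot)\|_2^2\le p\|K\|_{\rm op}^2 .$$

Testing in another variable gives an orthogonal projection of $(K\psi)(x)K(x,z)$, which obeys the same bound. Hence

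$$n^2\|f\|_{\rm op}^2\lesssim\|K\|_{\rm op}^2/p\le(p\omega)^{1/2}.$$

Finally, $\|f_0\|_2^2=p^2(1-p)^2-p^3\omega$. Using the pointwise identity $K^2=(1-2p)K+p(1-p)$, we get

$$\langle f_0(x;y,z),f_0(y;x,z)\rangle=(1-2p)\iint KK_2=O(p^2\sqrt\omega).$$

Since $\operatorname{Var}H=\binom n3\|f\|_2^2$, the variance formula follows. ∎

### S10. Proof of Lemma 8

Form the graph on all $3n$ points. Every recombination gives an induced subgraph of it. Let $N_i$ be the number of points within graph distance three of a copy of $i$. Write $i\leftrightarrow j$ if some copies of $i$ and $j$ are within distance three.

The summand of an edge depends only on which points of the closed neighbourhoods of its endpoints are present. So $|\nabla_iS|\lesssim N_i^a$ for a constant integer $a$, and $\nabla_{ij}S=0$ unless $i\leftrightarrow j$. It therefore suffices to show, for every fixed integer $b$, that

$$\mathbb EN_1^b\lesssim1,\qquad\mathbb E[\mathbf 1_{1\leftrightarrow2}(N_1N_2)^b]\lesssim p,\qquad\mathbb E[\mathbf 1_{1\leftrightarrow2,\,1\leftrightarrow3}(N_2N_3)^b]\lesssim p^2 .$$

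These quantities involve $j=1,2,3$ labels respectively. Bound each factor by a count of paths of length at most three. The union of the paths becomes connected once the copies of each of the $j$ labels are identified.

If the union uses $\nu$ other points, a spanning tree of the identified graph lifts to a forest with $\nu+j-1$ edges. This forest is present with probability at most $(\Lambda p)^{\nu+j-1}$. There are boundedly many shapes, and at most $(3n)^\nu$ choices of the other points for each. Since $np\lesssim1$, the total is $O(p^{j-1})$. ∎

### S11. Proof of Proposition 1

We follow the conditioning argument of [23]. Let $\kappa(x)$ be the probability that two neighbours of a vertex at $x$ are not adjacent, so that $\int\kappa(x)\,dx=\kappa$.

Condition on $X_1=x$ and on the set of its $k\ge1$ neighbours. Two neighbours are adjacent with probability $1-\kappa(x)$. By homogeneity, a neighbour and a non-neighbour are adjacent with probability $p\kappa(x)/(1-p)$. The conditional mean of $\Delta_1$ is therefore

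$$\kappa(x)\Big(1+\frac{D-k}{1-p}\Big).$$

The degree $d_1\sim\mathrm{Bin}(n-1,p)$ is independent of $X_1$. The bracket has mean one when all $k\ge0$ are included. Removing the term $k=0$ gives the formula. ∎
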